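\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\title{A circle of ergodic measures in subshifts of nearly linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cyr and Kra proved that no superlinear bound on the block complexity forces a minimal subshift to have only countably many ergodic measures. We give a short and elementary proof of their theorem. We construct a minimal subshift on three letters whose letter frequencies, taken over all invariant measures, fill a disc. Every point on the boundary of the disc is extreme, and so comes from an ergodic measure. The complexity bound holds at all large lengths, and the construction can also be carried out on two letters.
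\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a subshift over a finite alphabet, and let $P_X(n)$ count the words of length $n$ that appear in its points. Slow growth of $P_X$ leaves little room for invariant measures. Boshernitzan~\cite{B} proved that if $X$ is minimal and $\liminf P_X(n)/n$ is finite, then the set of ergodic measures is finite. Without minimality, Cyr and Kra~\cite{CK1} proved that linear growth makes this set at most countable. In~\cite[Theorem~1.1]{CK2}, they showed that no superlinear bound has this effect, even for minimal subshifts. We give a short proof of that theorem, in the following form:

\begin{theorem}\label{thm:main}
Let $(p_n)_{n\in\N}$ be positive numbers with $p_n/n\to\infty$. Then some minimal subshift $X$ has continuum many ergodic measures and satisfies
$$
\lim_{n\to\infty}\frac{P_X(n)}{p_n}=0.
$$
\end{theorem}

The statement in~\cite{CK2} asks only that the lower limit vanish. The version with a limit is due to Cecchi Bernales and Donoso~\cite[Theorem~1.4]{CD1}. They proved more: under the same bound, the invariant measures of a Toeplitz subshift can form any prescribed Choquet simplex, extending results of Downarowicz~\cite{D} and of Gjerde and Johansen~\cite{GJ}. (See~\cite{CD2} for recent analogs in positive entropy.) Thus our contribution is the proof, and we do not recover their general realization theorem.

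The main difficulty in Theorem~\ref{thm:main} is to produce many ergodic measures and to tell them apart. Cyr and Kra build a binary tree of words, show that the words of each level can be distinguished inside their self-concatenations, and follow each branch with an infinite family of sets whose measures are controlled by an infinite product. Cecchi Bernales and Donoso realize the simplex by a dimension group, and then pass through Bratteli--Vershik models and $S$-adic representations. We replace these arguments by the fact that a disc has a continuum of extreme points. We take the letters to be complex numbers, and arrange that the means of the words of level $k$ span a polygon that shrinks to the unit disc as $k\to\infty$. The single integral $\int x_0\,d\mu$ then distinguishes a circle of ergodic measures. Words never need to be recognized inside a sequence, there are no errors to sum over the levels, and minimality needs no verification.

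Several ingredients come from earlier work. As in~\cite{CK2}, each of our words contains all words of the previous level, and high powers keep the complexity low. The set of values of $\int x_0\,d\mu$ is a rotation set, and realizing its extreme points by ergodic measures is a standard device in rotation theory (see Misiurewicz and Ziemian~\cite{MZ}). Prescribed convex sets have been realized as rotation sets of continuous functions on the full shift by Kucherenko and Wolf~\cite{KW}, who use approximation by polygons, and, for effective convex sets, through the one-letter marginals of subshifts by Chazottes, Gambaudo, Hochman, and Ugalde~\cite[Proposition~13]{CGHU}. J\"ager, Passeggi, and \v{S}timac~\cite{JPS} attach planar vectors to three letters and build minimal subshifts whose rotation sets have various shapes. The observation made here is that the shape can be prescribed before the lengths of the words are chosen, so that it is compatible with every superlinear bound on the complexity.

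\section{Background and notation}

\subsection{Subshifts}
For a finite set $\A$, we give $\A^\Z$ the product topology and write $\sigma$ for the shift, $(\sigma x)_j=x_{j+1}$. A \emph{subshift} is a nonempty closed set $X\subseteq\A^\Z$ with $\sigma X=X$, and it is \emph{minimal} if it contains no smaller subshift. By compactness and Zorn's Lemma, the intersection of a decreasing sequence of subshifts contains a minimal subshift.

\subsection{Words and their means}
We write $w^N$ for the concatenation of $N$ copies of a word $w$. When $\A\subset\C$, the \emph{mean} of a word is the arithmetic mean of its letters. If several words have the same length, then the mean of their concatenation is the average of their means. We write $\conv V$ for the convex hull of $V\subset\C$, and we say that $V$ \emph{surrounds} the closed unit disc $D$ if $D$ lies in the interior of $\conv V$.

\subsection{Invariant measures}
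All measures are Borel probability measures. We use two textbook facts about a subshift $X$ (see~\cite[Chapter~6]{W}).
\begin{enumerate}
\item[(KB)] \emph{The Krylov--Bogolyubov argument.} If $y^{(k)}\in X$ and $\ell_k\to\infty$, then a subsequence of the measures $\frac{1}{\ell_k}\sum_{j=0}^{\ell_k-1}\delta_{\sigma^jy^{(k)}}$ converges weak-$*$ to an invariant measure.
\item[(ED)] \emph{Ergodic decomposition.} Every invariant measure $\mu$ is an integral of ergodic measures. In particular, for each continuous real function $f$, some ergodic $\nu$ has $\int f\,d\nu\geq\int f\,d\mu$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}

Take the alphabet
$$
\A=\{3,\ 3e^{2\pi i/3},\ 3e^{4\pi i/3}\}.
$$
These points span a triangle centered at $0$ with inradius $3/2$, and so $\A$ surrounds $D$.

\subsection*{Step 1: polygons shrinking to the disc}
We choose finite sets $V_0=\A,V_1,V_2,\ldots$ in $\C$ and positive integers $m_0,m_1,\ldots$ such that for all $k\geq0$:
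\begin{enumerate}
\item[(a)] $V_k$ surrounds $D$, and $|z|\leq1+2^{1-k}$ for all $z\in V_k$;
\item[(b)] each $z\in V_{k+1}$ is the average of a list $z_1,\ldots,z_{m_k}$ of points of $V_k$ in which every point of $V_k$ appears.
\end{enumerate}
The set $V_0$ satisfies (a). Given $V_k$, choose $1<r<1+2^{-k}$ such that the circle $|z|=r$ lies in $\conv V_k$. Inscribe in this circle a regular polygon with enough vertices to surround $D$. The convex combinations of all the points of $V_k$ with strictly positive rational coefficients are dense in $\conv V_k$. Replace each vertex by such a combination, close enough that the resulting set $V_{k+1}$ still surrounds $D$ and lies in $|z|\leq1+2^{-k}$. Then (b) holds with $m_k$ a common denominator of the coefficients used.

\subsection*{Step 2: the words and the subshift $X$}
Set $C_k=(m_k+1)|V_{k+1}|^2$. These constants are now fixed and $p_n/n\to\infty$, so we can choose integers $1=\ell_0<\ell_1<\ell_2<\cdots$ such that each $N_k=\ell_{k+1}/(m_k\ell_k)$ is an integer and
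\begin{equation}\label{eq:lengths}
p_n\geq kC_kn\qquad\text{for all }n\geq\ell_k.
\end{equation}
For $z\in V_0$, let $w_0(z)$ be the letter $z$. For $z\in V_{k+1}$, fix a list as in (b) and define
$$
w_{k+1}(z)=\bigl(w_k(z_1)\,w_k(z_2)\cdots w_k(z_{m_k})\bigr)^{N_k}.
$$
By induction, $w_k(z)$ has length $\ell_k$ and mean $z$. We call the words $w_k(z)$, for $z\in V_k$, the words of \emph{level $k$}.

Let $X_k$ be the subshift consisting of all shifts of bi-infinite concatenations of words of level $k$. Then $X_{k+1}\subseteq X_k$, and we take $X$ to be any minimal subshift contained in $\bigcap_kX_k$. By (b), each word of level $k+1$ contains all the words of level $k$. Since $X\subseteq X_{k+1}$, every word of level $k$ occurs in $X$.

\subsection*{Step 3: the complexity of $X$}
Let $k\geq1$ and $\ell_k\leq n\leq\ell_{k+1}$. A word of length $n$ in $X$ occurs in $w_{k+1}(z)w_{k+1}(z')$ for some $z,z'\in V_{k+1}$, starting within $w_{k+1}(z)$. If it lies entirely in $w_{k+1}(z)$, which has period $m_k\ell_k$, then it also occurs starting at one of the first $m_k\ell_k$ positions. Otherwise it starts at one of the last $n$ positions of $w_{k+1}(z)$. Using~\eqref{eq:lengths}, we obtain
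$$
P_X(n)\leq|V_{k+1}|^2(m_k\ell_k+n)\leq C_kn\leq\frac{p_n}{k}.
$$
Hence $P_X(n)/p_n\to0$.

\subsection*{Step 4: a circle of ergodic measures}
For an invariant measure $\mu$ on $X$, set $\rho(\mu)=\int x_0\,d\mu(x)$. If $x\in X$, then after removing at most $\ell_k$ letters from each end, $x_0\cdots x_{n-1}$ is a concatenation of words of level $k$. Thus by (a),
$$
|x_0+\cdots+x_{n-1}|\leq(1+2^{1-k})n+6\ell_k.
$$
The sum $x_0+\cdots+x_{n-1}$ has integral $n\rho(\mu)$. Dividing by $n$, and letting first $n$ and then $k$ tend to infinity, gives
\begin{equation}\label{eq:disc}
|\rho(\mu)|\leq1\qquad\text{for every invariant }\mu.
\end{equation}

Now fix $\zeta\in\C$ with $|\zeta|=1$, and let $f(x)=\re(\bar\zeta x_0)$. For each $k$ we have $\zeta\in\conv V_k$, and so $\re(\bar\zeta z)\geq1$ for some $z\in V_k$. By Step~2, there is a point $y^{(k)}\in X$ that has $w_k(z)$ in positions $0,\ldots,\ell_k-1$. Then
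$$
\frac{1}{\ell_k}\sum_{j=0}^{\ell_k-1}f(\sigma^jy^{(k)})=\re(\bar\zeta z)\geq1.
$$
By (KB), some invariant measure on $X$ gives $f$ integral at least $1$, and by (ED), so does some ergodic measure $\mu_\zeta$. This says that $\re(\bar\zeta\rho(\mu_\zeta))\geq1$, which together with~\eqref{eq:disc} forces
$$
\rho(\mu_\zeta)=\zeta.
$$
The ergodic measures $\mu_\zeta$, for $|\zeta|=1$, are therefore distinct. A compact metric space carries at most continuum many Borel probability measures, and so Theorem~\ref{thm:main} follows. \qed

\medskip

The example in~\cite{CK2} uses two letters, and a change in the initial words gives this here as well. Label the words $000$, $010$, $110$ by the three points of $V_0$ and use them as the words of level $0$, so that $\ell_0=3$. On $\{0,1\}^\Z$, define $g(x)=\alpha+\beta x_0+\gamma x_0x_1$. Every word of every level ends in $0$, so the average of $g(\sigma^jx)$ over the positions $j$ of an occurrence of such a word depends only on the word. Call this average its mean. The three initial words have means
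$$
\alpha,\qquad\alpha+\frac{\beta}{3},\qquad\alpha+\frac{2\beta+\gamma}{3},
$$
and we choose $\alpha,\beta,\gamma\in\C$ to make these equal to their labels. The proof now applies with $g(\sigma^jx)$ in place of $x_j$ in Step~4, and with $2\ell_k\max|g|$ in place of $6\ell_k$.

\end{document}
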